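# A short proof of the Coulbois–Hilion bound on ergodic currents dual to a real tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulbois and Hilion proved that an $\mathbb R$-tree with a free minimal action of $F_N$ with dense orbits is dual to at most $3N-5$ projective classes of ergodic currents. We give a short elementary proof, which yields the better bound $2N-2$. A comparison of lengths shows that a graph carrying a dual current can always be unfolded. After enough unfoldings, the ergodic currents are counted by a chain of subgraphs.

## 1. Introduction

Let $F_N$ be the free group of rank $N\ge2$, and let $\partial^2F_N$ be the space of pairs of distinct points of its boundary. A *current* is a Radon measure on $\partial^2F_N$ that is invariant under $F_N$ and under the flip. It is *ergodic* if it spans an extremal ray of the cone of currents. It is *dual* to a tree $T$ if its Kapovich–Lustig intersection number with $T$ is zero.

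**Theorem 1.** *Let $T$ be an $\mathbb R$-tree with a free minimal isometric action of $F_N$ with dense orbits. Then $N\ge3$, and there are at most $2N-2$ projective classes of ergodic currents dual to $T$. In particular there are at most $3N-5$.*

### Previous results

The bound $3N-5$ is the main theorem of Coulbois and Hilion [CH16]. Theirs is the only proof I know of that covers all trees in Theorem 1. It rests on:

- the compact heart and its system of isometries [CHL09];
- Rips induction on compact forests, and the index and finite-fibre theorems of [CH14];
- splitting induction and the description of the derived lamination in [CHR15].

Namazi, Pettet and Reynolds [NPR14] and Bédaride, Hilion and Lustig [BHL20] describe the currents carried by a given unfolding sequence or graph tower, assumed to be reduced or expanding, respectively.

For arational trees, Bestvina, Field and Kwak [BFK24] prove the upper bound $2N-1$, using the transverse decomposition of [NPR14]. For $N\ge5$ they construct free arational trees with at least $2N-6$ ergodic dual currents. So Theorem 1 is within $4$ of the optimal bound.

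### What is new

The main simplification is Proposition 5: a dual current always has a Whitehead graph that is disconnected after deleting one vertex. We prove this directly, and it replaces all three items above. There is a single unfolding move and no distinction between Levitt type and surface type. The subsequent count needs no transition matrices and no reducedness hypothesis.

The bound is also stronger. It improves $3N-5$ for $N\ge4$, and it improves the bound $2N-1$ for free arational trees.

Several ideas are borrowed. The plan of unfolding indefinitely and inducting on a stable subgraph is from [CH16]. Unfolding at a cut vertex goes back to Whitehead; see [Wil18, §2]. Lemma 3 is the classical inequality for independent generators [GLP94], which we reprove. Edges dominated by a single ergodic current come from [NPR14], and counting them by subgraphs of increasing complexity is the idea of [BFK24].

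### Results used without proof

Besides basic ergodic theory and Nielsen's theorem on commutators in $F_2$, we use two foundational facts. Both hold for every minimal very small $F_N$-tree $T$ with dense orbits, and free actions are very small. Write $\overline T$ for the metric completion of $T$.

**(F1)** The dual lamination $L(T)\subset\partial^2F_N$ is closed and invariant under $F_N$ and the flip. There is a continuous, equivariant, flip-invariant map $Q\colon L(T)\to\overline T$ [CHL08a, Propositions 8.3 and 8.5]. A current is dual to $T$ if and only if its support lies in $L(T)$ [KL10].

**(F2)** For $p\in T$ and $\varepsilon>0$, there is a basis $A$ of $F_N$ with $\sum_{a\in A}d(p,ap)<\varepsilon$ ([LL03]; see [CHL08a, Lemma 3.2]). We use this only to exclude $N=2$.

Fix $T$ as in Theorem 1. Nontrivial elements have positive translation length, so the action on $\overline T$ is also free. Moreover $\overline T$ has only countably many branch points, since each is the centre of a tripod with ends in a fixed dense orbit.

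## 2. Currents on graphs

Apart from universal covers, graphs are finite. They may be disconnected or empty. The reverse of an oriented edge $e$ is $\bar e$. A *line* is a bi-infinite reduced edge path $\ell=(\ell_t)_{t\in\mathbb Z}$.

A *current on a graph* $\Gamma$ is a nonzero finite Borel measure $\mu$ on the compact space of lines that is invariant under shift and reversal. Its *leaves* are the lines in its support. Put $[e]=\{\ell:\ell_0=e\}$ and $\mu(e)=\mu([e])=\mu(\bar e)$. A subgraph *carries* $\mu$ if it contains every edge of positive measure.

Such a current is *ergodic* if every Borel set invariant under shift and reversal is null or conull. We normalise ergodic currents to have mass $1$. Distinct ones are then mutually singular. Currents on the rose $R$ with $N$ petals are the same thing as nonzero currents on $F_N$ [CHL08b].

A *labelled graph* is a graph with a map to $R$ that sends edges to edges and is $\pi_1$-injective on each component. A current on it is *dual* if every leaf maps to a reduced path representing an element of $L(T)$. By (F1), this agrees with the earlier definition when the graph is $R$.

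A *turn* at a vertex $v$ is a pair $\{a,b\}$ of distinct oriented edges leaving $v$. A path *takes* this turn if it contains $\bar ab$ or $\bar ba$. The *Whitehead graph* $W(v)$ of $\mu$ has as vertices the oriented edges leaving $v$, and as edges the turns at $v$ taken by leaves.

A *core graph* is a graph whose vertices all have valence at least $2$. Its *complexity* is
$$\kappa(\Gamma)=b_1(\Gamma)-\chi(\Gamma).$$
Thus $\kappa(\emptyset)=0$ and $\kappa(R)=2N-1$.

**Lemma 2.** *If $H\subsetneq H'$ are core graphs, then $\kappa(H')\ge\kappa(H)+1$. In case of equality, either $H'$ is the disjoint union of $H$ and a circle, or every embedded circle of $H'$ lies in $H$.*

*Proof.* Neither $b_1$ nor $-\chi=\frac12\sum_v(\operatorname{val}v-2)$ decreases from $H$ to $H'$. If $-\chi$ is unchanged, then $H'$ is the disjoint union of $H$ and $m\ge1$ circles, and $\kappa$ increases by $m$. Otherwise $-\chi$ increases by at least $1$. Equality then forces $b_1(H')=b_1(H)$, so every embedded circle lies in $H$. ∎

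## 3. Two lemmas on real trees

An *interval* in $\overline T$ is a connected subset of a compact arc. We write $|K|$ for the length of a finite union of intervals $K$.

**Lemma 3.** *Let $\Gamma$ be a connected graph whose fundamental group $G$ acts freely by isometries on $\overline T$. To each unoriented edge $e$ of $\widetilde\Gamma$ assign a finite union of intervals $K_e\subset\overline T$, with $K_{ge}=gK_e$ for $g\in G$. Put $K_v=\bigcup_{e\ni v}K_e$. Then, summing over representatives of the $G$-orbits,*
$$\sum_e|K_e|\le\sum_v|K_v|.$$

*Proof.* Form the graph with vertices $(v,x)$ for $x\in K_v$ and edges $(e,x)$ for $x\in K_e$, where $(e,x)$ joins $(u,x)$ to $(v,x)$ if $e$ joins $u$ to $v$. Take its quotient by $G$. Since $G$ acts freely on $\overline T$, the quotient is a disjoint union of subgraphs of $\widetilde\Gamma$, one for each orbit in $\overline T$. So it is a forest. Its vertex set is $\bigsqcup_vK_v$ and its edge set is $\bigsqcup_eK_e$, both taken over orbit representatives.

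Cut the vertex set into finitely many intervals and place them disjointly in $\mathbb R$. This gives a set $Z$ with $|Z|=\sum_v|K_v|$. Cutting the edge set accordingly gives finitely many intervals $I_j\subset Z$ and maps $s_j(u)=\pm u+c_j$, with $\sum_j|I_j|=\sum_e|K_e|$. The forest has one edge from $u$ to $s_j(u)$ for each $j$ and each $u\in I_j$.

Let $a_1,\dots,a_q$ be a basis of the free abelian group generated by the $c_j$, and put
$$P_n=\Big\{\sum_i n_ia_i: n_i\in\mathbb Z,\ |n_i|\le n\Big\},\qquad B_n(t)=(t+P_n)\cup(-t+P_n).$$
This union is disjoint for all but countably many $t$. Choose $m$ with every $c_j\in P_m$, so that $s_j(B_n(t))\subset B_{n+m}(t)$. A finite forest has no more edges than vertices, hence
$$\sum_j\#\big(B_n(t)\cap I_j\big)\le\#\big(B_{n+m}(t)\cap Z\big).$$
Integrating over $t\in\mathbb R$ gives $2(2n+1)^q\sum_j|I_j|\le2(2n+2m+1)^q|Z|$. Let $n\to\infty$. ∎

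For a compact set $Y\subset\overline T$, define the *depth* of a point $x\in\overline T$ by
$$h_Y(x)=\sup\big\{\min(d(x,y),d(x,z)) : y,z\in Y,\ x\in[y,z]\big\},$$
with $\sup\emptyset=0$. So $h_Y(x)>\varepsilon$ means that two different components of $\overline T\setminus\{x\}$ contain points of $Y$ farther than $\varepsilon$ from $x$.

**Lemma 4.** *Let $\varepsilon>0$.*

*(a) The set $\{h_Y>\varepsilon\}$ is a finite union of intervals, and each of its points is interior to an arc contained in it.*

*(b) Only finitely many non-branch points have depth exactly $\varepsilon$.*

*(c) If $y,z\in Y$ realise the diameter of $Y$, then $h_Y(x)=\min(d(x,y),d(x,z))$ at every non-branch point $x$ interior to $[y,z]$.*

*Proof.* (a) By definition the set is the union, over $y,z\in Y$, of the open arcs obtained by trimming $\varepsilon$ off both ends of $[y,z]$. It is convex: given distinct points $x,x'$ in it, extend $[x,x']$ by more than $\varepsilon$ at each end to reach points of $Y$. It also lies in the finitely many arcs joining points of a finite $\varepsilon$-net in $Y$.

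(b) The points in question lie in $\{h_Y>\varepsilon/2\}$, hence in finitely many arcs $[y,z]$ with $y,z\in Y$. A non-branch point $x$ interior to such an arc has exactly two sides. Thus $h_Y(x)=\min(\alpha(x),\beta(x))$, where $\alpha(x)$ and $\beta(x)$ are the largest distances from $x$ to points of $Y$ on the sides of $y$ and $z$. As $x$ moves towards $z$, $\alpha$ strictly increases and $\beta$ strictly decreases. So the value $\varepsilon$ occurs at most twice.

(c) We have $\alpha(x)+d(x,z)\le\operatorname{diam}Y=d(y,z)$, so $\alpha(x)=d(x,y)$. Likewise $\beta(x)=d(x,z)$. ∎

## 4. Dual currents can be unfolded

**Proposition 5.** *Let $\mu$ be a dual current on a labelled core graph $\Gamma$, with $\mu(e)>0$ for every edge. Then there are a vertex $v$ and an oriented edge $e$ leaving $v$ such that $W(v)\setminus\{e\}$ is disconnected.*

*Proof.* Suppose that every $W(v)\setminus\{e\}$ is connected. We will construct sets $K_e$ that violate Lemma 3.

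Restricting to a component, assume that $\Gamma$ is connected. Its fundamental group $G$ is a subgroup of $F_N$, so it acts freely on $\overline T$. We work in $\widetilde\Gamma$, which has the same Whitehead graphs. By (F1), each lifted leaf $\ell$ determines a point $Q(\ell)\in\overline T$, continuously, equivariantly and independently of orientation. For a finite path $p$ contained in a leaf, put
$$Y_p=\{Q(\ell):\ell\text{ is a leaf containing }p\}.$$
This set is compact.

By Poincaré recurrence, some leaf $\ell$ contains both $p$ and a translate $gp$ with $g\ne1$. Then $Q(\ell)$ and $g^{-1}Q(\ell)$ are distinct points of $Y_p$. There are finitely many orbits of paths of length $1$ or $2$, so we can fix $\delta>0$ with $\operatorname{diam}Y_p>2\delta$ for all such paths $p$ contained in leaves. For an edge $e$, write $h_e=h_{Y_e}$.

**Step 1.** *Let $0<\varepsilon<\delta$, and let $e$ be an edge at $v$ with $h_e(x)>\varepsilon$. Then $h_{e'}(x)>\varepsilon$ for some other edge $e'$ at $v$.*

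If $d(x,Q(\ell))>\varepsilon$, colour the leaf $\ell$ by the component of $\overline T\setminus\{x\}$ containing $Q(\ell)$. Leave the other leaves uncoloured. Then $h_f(x)>\varepsilon$ exactly when leaves of at least two colours cross the edge $f$. By the choice of $\delta$, every edge, and every turn taken by a leaf, lies on a coloured leaf.

If the claim fails, each edge $e'\neq e$ at $v$ sees exactly one colour. Two such edges that are adjacent in $W(v)$ see the same colour. Since $W(v)\setminus\{e\}$ is connected, they all see the same colour. But every leaf crossing $e$ crosses one of them. So $e$ sees only one colour, a contradiction.

**Step 2.** *There are $c\in(0,\delta)$, a non-branch point $x_0$, and three edges $f$ at a common vertex with $h_f(x_0)\ge c$.*

Take any edge $e$. By Lemma 4(c), there is a non-branch point $x_0$ with $c:=h_e(x_0)\in(0,\delta)$. Let $E$ be the set of edges $f$ of $\widetilde\Gamma$ with $h_f(x_0)=c$. We have $h_{gf}(x_0)=h_f(g^{-1}x_0)$, and the points $g^{-1}x_0$ are distinct non-branch points. By Lemma 4(b), $E$ meets each orbit of edges in a finite set. So $E$ is a finite nonempty forest, and some vertex $v_0$ meets exactly one edge $f\in E$.

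Step 1, with $\varepsilon$ just below $c$, gives an edge $f'\ne f$ at $v_0$ with $h_{f'}(x_0)\ge c$. This inequality is strict because $f'\notin E$. Step 1, applied to $f'$ with $\varepsilon=c$, gives an edge $f''\neq f'$ at $v_0$ with $h_{f''}(x_0)>c$. The edges $f,f',f''$ are distinct.

**Step 3.** Put $K_e=\{h_e>c/2\}$ and $K_v=\bigcup_{e\ni v}K_e$. By Step 1, every point of $K_v$ lies in $K_e$ for at least two edges $e$ at $v$. Hence
$$\sum_{e\ni v}|K_e|\ge2|K_v|.$$
By Lemma 4(a), each of $K_f,K_{f'},K_{f''}$ contains an arc with $x_0$ in its interior. Since $x_0$ is not a branch point, these three arcs share a nondegenerate subarc. So the inequality is strict at $v_0$. Summing over the orbits of vertices gives $2\sum_e|K_e|>2\sum_v|K_v|$, which contradicts Lemma 3. ∎

### The unfolding move

Take $v$ and $e$ as in Proposition 5. Partition the other oriented edges leaving $v$ into nonempty sets $A'$ and $A''$, so that no leaf takes a turn between $A'$ and $A''$.

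Split $v$ into two vertices $v'$ and $v''$, attaching $A'$ to $v'$ and $A''$ to $v''$. Replace $e$ by two edges $e'$ and $e''$ that leave $v'$ and $v''$ and have a common terminal vertex, that of $e$. If $e$ is a loop, this terminal vertex is $v'$ or $v''$ according as $\bar e\in A'$ or $\bar e\in A''$.

The result is a core graph $\Gamma'$ with one more edge than $\Gamma$. Folding $e'$ with $e''$ is a homotopy equivalence $\Gamma'\to\Gamma$. So $\Gamma'$ is a labelled graph with the same $\chi$ and the same $\kappa$.

A line that takes no turn between $A'$ and $A''$ lifts uniquely to $\Gamma'$. Indeed, whenever it takes a turn $\{a,e\}$, that crossing of $e$ lifts to $e'$ if $a\in A'$ and to $e''$ if $a\in A''$. Lifting is continuous and commutes with shift and reversal. It therefore identifies $\mu$ with a dual current on $\Gamma'$, and identifies their spaces of leaves.

## 5. Counting ergodic currents

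**Proposition 6.** *A nonempty labelled core graph $\Gamma$ has fewer than $\kappa(\Gamma)$ ergodic dual currents.*

*Proof.* Take a counterexample with $k=\kappa(\Gamma)$ minimal. Choose distinct ergodic dual currents $\mu_1,\dots,\mu_k$ and put $\mu=\sum_i\mu_i$.

The edges of positive $\mu$-measure form a core subgraph carrying every $\mu_i$. By minimality and Lemma 2, this subgraph is all of $\Gamma$. So we can unfold, and the result is again a minimal counterexample. Repeating this gives an infinite sequence
$$\Gamma=\Gamma_0\leftarrow\Gamma_1\leftarrow\Gamma_2\leftarrow\cdots.$$
We identify the spaces of leaves of $\mu$ at all levels. The sets $[e]$, for the oriented edges $e$ of $\Gamma_n$, then form partitions of this space that become finer as $n$ grows.

A *persistent loop* is a sequence of nontrivial cyclically reduced closed paths, one in each $\Gamma_n$, each mapping to the previous one. Let $H_n\subset\Gamma_n$ be the union of all persistent loops. It is a core graph, possibly empty.

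**Step 1.** *The number of edges of $H_n$ is bounded. In particular $H_n\ne\Gamma_n$ for large $n$.*

For a finite set $\mathcal P$ of persistent loops, let $H_n(\mathcal P)$ be their union in $\Gamma_n$. These graphs have bounded size, and $H_{n+1}(\mathcal P)$ maps onto $H_n(\mathcal P)$. So these maps are eventually isomorphisms, and $\kappa(H_n(\mathcal P))$ is eventually a constant, at most $k$. Choose $\mathcal P$ to maximise this constant.

For any persistent loop $\gamma$, Lemma 2 gives $H_n(\mathcal P\cup\{\gamma\})=H_n(\mathcal P)$ for large $n$. By projecting, this holds for all $n$. Thus $H_n=H_n(\mathcal P)$.

**Step 2.** *Each $\mu_i$ is either carried by every $H_n$, or diffuse, meaning that $\max_{e\subset\Gamma_n}\mu_i(e)\to0$.*

The maximum is nonincreasing in $n$. If it stays above some $c>0$, König's lemma gives oriented edges $f_n$ of $\Gamma_n$ with $f_{n+1}\mapsto f_n$ and $\mu_i(f_n)\ge c$. Then $S=\bigcap_n[f_n]$ has $\mu_i(S)\ge c$.

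By ergodicity and Poincaré recurrence, $\mu_i$-almost every leaf, or its reverse, visits $S$ at arbitrarily large positive and negative times. Between two visits it traces a cyclically reduced closed path in every $\Gamma_n$, and these paths form a persistent loop. So the leaf lies in every $H_n$.

Number the currents so that the diffuse ones are $\mu_1,\dots,\mu_r$, where $0\le r\le k$.

**Step 3.** *For every large $n$ and each $j\le r$, there is an oriented edge $e_j$ of $\Gamma_n$, not in $H_n$, with*
$$\sum_{i\ne j}\mu_i(e_j)<\frac{\mu_j(e_j)}{2k}.\tag{1}$$

Put $\nu=\mu-\mu_j$. Since $\nu$ and $\mu_j$ are mutually singular, approximation by cylinder sets gives a set $U$ with $\nu(U)<\mu_j(U)/2k$ that depends only on finitely many coordinates $\ell_{-m},\dots,\ell_m$ in $\Gamma_0$.

Call an edge of $\Gamma_n$ *bad* if it lies in $H_n$ or within distance $m$ of a vertex of valence at least $3$, and *good* otherwise. The number of bad edges is bounded, by Step 1 and because $\sum_v(\operatorname{val}v-2)=-2\chi(\Gamma)$ at every level. Since $\mu_j$ is diffuse, their total $\mu_j$-measure tends to $0$.

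A good edge $e$ determines the $m$ edges before and after it on any line. So $[e]$ is contained in $U$ or disjoint from it. Let $U_n$ be the union of the good sets $[e]$ contained in $U$. Then $\mu_j(U_n)\to\mu_j(U)$, so $\nu(U_n)<\mu_j(U_n)/2k$ for large $n$. Some $[e]\subset U_n$ therefore satisfies (1).

**Step 4: a chain of subgraphs.** Fix $n$ large enough for Steps 1 and 3. Renumber so that $\mu_1(e_1)\ge\dots\ge\mu_r(e_r)$. For $i\le r$, put $D_i=\bigcup_{i<j\le r}([e_j]\cup[\bar e_j])$. By (1),
$$\mu_i(D_i)\le\sum_{i<j\le r}\frac{\mu_j(e_j)}{k}<\mu_i(e_i).$$
In particular $[e_i]$ is not one of the sets making up $D_i$, so it is disjoint from $D_i$.

The first-return map of the shift to $[e_i]\cup D_i$ preserves $\mu_i$, so it cannot send almost all of $[e_i]$ into $D_i$. Hence some leaf crosses $e_i$ twice in the same direction without crossing any $e_j$ or $\bar e_j$ with $j>i$ in between. This gives a cyclically reduced closed path $\gamma_i$ that contains $e_i$ and avoids $e_{i+1},\dots,e_r$. Every turn of $\gamma_i$, including the closing turn, is taken by a leaf.

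The core graphs $J_i=H_n\cup\gamma_1\cup\dots\cup\gamma_i$ satisfy
$$H_n=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_r\subset\Gamma_n,$$
because $e_i$ lies in $J_i$ but not in $J_{i-1}$. By Lemma 2,
$$\kappa(H_n)\le k-r.\tag{2}$$

**Step 5: conclusion.** Suppose first that a persistent loop exists. Then $H_n$ is a nonempty proper core subgraph of $\Gamma_n$. By Step 2 it carries the $k-r$ currents that are not diffuse. Minimality gives $k-r<\kappa(H_n)$, contradicting (2).

So there is no persistent loop. Then $H_n=\emptyset$, and $r=k$ by Step 2. It follows that $J_k=\Gamma_n$ and that each inclusion in the chain raises $\kappa$ by exactly $1$.

Let $C$ be an embedded circle in $\Gamma_n$, and take the least $i$ with $C\subset J_i$. By Lemma 2, $J_i=J_{i-1}\sqcup C$, so $\gamma_i$ runs around $C$. Thus, for every large $n$, each turn of each embedded circle of $\Gamma_n$ is taken by a leaf.

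Such a circle lifts through the unfolding move to a closed path of the same length in $\Gamma_{n+1}$. The lift is again an embedded circle, so it lifts to all higher levels. Its projections to lower levels are cyclically reduced, because leaves project to leaves. Since $\Gamma_n$ contains an embedded circle, we obtain a persistent loop, a contradiction. ∎

## 6. Proof of Theorem 1

Apply Proposition 6 to the rose $R$. There are at most $\kappa(R)-1=2N-2$ projective classes of ergodic currents dual to $T$.

Suppose that $N=2$. By Nielsen's theorem, the commutators $[a,b]$ of all bases $\{a,b\}$ of $F_2$ are conjugate up to inversion. They therefore have a common translation length, which is at most $2d(p,ap)+2d(p,bp)$ for every basis. By (F2) this length is zero, contradicting freeness. Hence $N\ge3$, and $2N-2\le3N-5$. ∎
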